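\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{remark}[thm]{Remark}

\newcommand{\sD}{{\mathcal D}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fP}{{\mathfrak P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}

\title{Isotriviality of $D$-modules by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esnault and Kisin proved that an $\sO$-coherent $\sD$-module on a smooth projective variety over a finite field becomes trivial on a finite \'etale cover. We give a short proof, based on the Cartier operator and the pigeonhole principle. It uses no stability, Chern classes, boundedness theorem or moduli space. We also prove their three applications to the $p$-curvature conjecture, again without stable bundles.
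\end{abstract}
\maketitle

\section{Introduction}

Let $M=(E,\nabla)$ be an integrable connection on a smooth, connected, projective variety $X$ over $\C$. One calls $M$ isotrivial if its pullback to some finite \'etale cover of $X$ is trivial, or equivalently if its monodromy is finite. Spread out $(X,M)$ over a finitely generated subring $R\subset\C$. Grothendieck conjectured that isotriviality follows from the condition
\begin{quote}
$\fP$: the $p$-curvature of $M_s$ vanishes at every closed point $s$ of some dense open subset of $\Spec R$.
\end{quote}
Katz \cite{Kat72} settled the case of Gau{\ss}--Manin connections, and the solvable case is due to the Chudnovskys, Bost and Andr\'e \cite{CC85,Bos01,And04}. Esnault and Kisin \cite{EK18} studied the more restrictive condition
\begin{quote}
$\fD$: at every closed point $s$ of some dense open subset of $\Spec R$, the connection $\nabla_s$ extends to an action of the full ring $\sD_{X_s}$ of differential operators.
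\end{quote}
Write $MIC^{\fD}(X/\C)$ for the category of connections with this property. They obtained the following four theorems.

\begin{thm}\label{A}
The functor $(E,\nabla)\mapsto E$ is fully faithful on $MIC^{\fD}(X/\C)$. An object whose underlying bundle is Nori finite is isotrivial.
\end{thm}

\begin{thm}\label{B}
A connection which satisfies $\fD$ and comes from a polarizable $\Z$-variation of Hodge structure is isotrivial.
\end{thm}

The main theorem, from which the other three are derived, concerns finite fields.

\begin{thm}\label{C}
On a smooth, projective, geometrically connected scheme over a finite field, every $\sO$-coherent $\sD$-module becomes trivial on a finite \'etale cover.
\end{thm}

In particular, if $M$ satisfies $\fD$, the Tannaka groups $G_s$ of the $\sD_{X_s}$-modules $M_s$ are finite \'etale (see \S\ref{groups}).

\begin{thm}\label{D}
Let $M$ satisfy $\fD$. Suppose that the closed points $s$ for which $G_s$ has order prime to the characteristic of $k(s)$ are Zariski dense in $\Spec R$. Then $M$ is isotrivial.
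\end{thm}

The purpose of this note is to give a simpler proof of Theorem~\ref{C}, and then of its applications. No result of \cite{EK18} is assumed.

A $\sD$-module as in Theorem~\ref{C} amounts to a sequence of vector bundles $E_n$, each the Frobenius pullback of the next. The proof in \cite{EK18} filters a tail of this sequence by sequences of stable bundles \cite[Prop.~2.3]{EM10}. It finds periodic points on the moduli space of stable bundles, whose quasi-projectivity rests on Langer's boundedness theorem \cite{Lan04}. It then descends isomorphisms from the algebraic closure, and treats the extensions by a separate argument. Brenner and Kaid \cite{BK08} had earlier used boundedness to trivialize the bundle $E_0$. Two of these inputs have since been simplified. Langer and Zhang \cite{LZ25} gave an easier construction of the filtration. Yi \cite[Prop.~3.1]{Yi25} gave the shortest proof known to us that the $E_n$ form a bounded family over an algebraically closed field. It computes their Hilbert polynomial by Riemann--Roch, bounds their sections on a flag of Bertini hyperplane sections, and applies Kleiman's boundedness criterion.

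We need none of these tools. We find a line bundle $L$ such that $E_n\otimes L$ and $E_n^\vee\otimes L$ are both globally generated for large $n$. Then $E_n$ is determined by a subset of the finite set $H^0(X,L^{\otimes2})^{\oplus r}$, where $r$ is the rank. So $E_n\simeq E_0$ for infinitely many $n$, and this trivializes the whole $\sD$-module at once.

This argument occupies \S\ref{sec:p}. Obtaining global generation from the trace of Frobenius is an idea from the work of Smith and Keeler on Fujita's conjecture \cite{Smi97,Kee08}. Lemma~\ref{gen} adapts \cite[\S3]{Kee08}, with a count of exponents in place of Castelnuovo--Mumford regularity. Our contribution is to apply it to the $E_n$ and their duals. Passing from finiteness to Frobenius periodicity follows \cite{BK08}, the cover is that of Lange and Stuhler \cite{LS77}, and the last step is a form of \cite[Prop.~1.7]{Gie75}.

In \S\ref{sec:0} we deduce Theorem~\ref{A} by specialization, as in \cite{EK18}, and then Theorem~\ref{B}. For the latter, Griffiths' curvature formula replaces the reduction to curves, Deligne's semisimplicity theorem and Higgs bundles. Theorem~\ref{D} is proved in \S\ref{sec:Dp}. The use of Jordan's theorem there goes back to Andr\'e \cite{And04} and was taken up in \cite{EL13,EK18}. We encode its conclusion in one invariant tensor, which avoids both specialization of fundamental groups and openness of stability. That section, and only that section, uses the rank one case of Grothendieck's conjecture, where \cite{EK18} uses the solvable case.

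\section{$\sD$-modules over a finite field}\label{sec:p}

\begin{para}\label{setup}
In this section $X\subset\mathbb P^N_k$ is smooth, projective and geometrically connected over $k=\F_q$. We write $F:X\to X$ for the $q$-power Frobenius, which is a finite $k$-morphism, and $\omega$ for the canonical bundle. We use three classical facts.

(a) For a coherent sheaf $G$ on $X$, the graded module $\bigoplus_{a\ge0}H^0(X,G(a))$ is finitely generated over $k[x_0,\dots,x_N]$ \cite{Ser55}.

(b) Iterating the Cartier operator \cite[Thm.~7.2]{Kat70} gives $\sO_X$-linear surjections $F^n_*\omega\to\omega$. Indeed, in local coordinates $z_1,\dots,z_d$, the generator $dz=dz_1\wedge\dots\wedge dz_d$ is the image of $(z_1\cdots z_d)^{q^n-1}dz$.

(c) Let $E$ be an $\sO_X$-coherent $\sD_X$-module. Let $E_n\subset E$ be the subsheaf killed by all operators $D$ of order $<q^n$ with $D(1)=0$, and let $f\in\sO_X$ act on $E_n$ as multiplication by $f^{q^n}$. Then the $E_n$ are vector bundles, their formation commutes with \'etale pullback, and
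\[
E_0=E,\qquad F^*E_{n+1}\simeq E_n .
\]
This is Katz's theorem \cite[Thm.~1.3]{Gie75}. It is an iteration of Cartier descent \cite[Thm.~5.1]{Kat70}, and holds over any perfect field.

We fix $E$ as in (c), of rank $r$, and put $L=\omega(N+1)$.
\end{para}

\begin{lemma}\label{gen}
For all large $n$, the bundles $E_n\otimes L$ and $E_n^\vee\otimes L$ are globally generated.
\end{lemma}

\begin{proof}
Put $G=E\otimes\omega$, and choose finitely many homogeneous generators of the module in (a). Take $n$ so large that $Q=q^n$ exceeds their degrees. For $l\ge N+2$, the space $H^0(X,G(Ql))$ is spanned by products of a generator with a monomial of degree at least $Q(N+1)$. Such a monomial is divisible by some $x_j^Q$, so
\[
H^0(X,G(Ql))=\sum_{j=0}^N x_j^Q\cdot H^0(X,G(Q(l-1))).
\]
Let $P=F^n_*G$. By the projection formula, this equality reads
\[
H^0(X,P(l))=\sum_{j=0}^N x_j\cdot H^0(X,P(l-1))\qquad(l\ge N+2).
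\]
As $P(l)$ is globally generated for large $l$, descending induction shows that $P(N+1)$ is globally generated. Since $E\simeq F^{n*}E_n$, the projection formula and (b) give a surjection
\[
P(N+1)\simeq E_n\otimes(F^n_*\omega)(N+1)\longrightarrow E_n\otimes L .
\]
Thus $E_n\otimes L$ is globally generated. The same argument applies to $E^\vee\simeq F^{n*}(E_n^\vee)$.
\end{proof}

\begin{lemma}\label{per}
There are infinitely many $n$ such that $E_n\simeq E$ as vector bundles.
\end{lemma}

\begin{proof}
For large $n$, Lemma~\ref{gen} provides $r$ global sections of $E_n^\vee\otimes L$ which form a basis at the generic point of $X$. They define an injection $E_n\hookrightarrow L^{\oplus r}$. Hence $E_n\otimes L$ is isomorphic to a globally generated subsheaf of $(L^{\otimes2})^{\oplus r}$. There are only finitely many such subsheaves, because $H^0(X,L^{\otimes2})$ is a finite set.

So there is an $a$ such that $E_b\simeq E_a$ for infinitely many $b>a$. Applying $F^{a*}$ gives $E_{b-a}\simeq E$.
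\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Choose $t>0$ with $E_t\simeq E$. This gives an isomorphism $\varphi:F^{t*}E\to E$. Following \cite[Satz~1.4]{LS77}, let $h:Y\to X$ be the scheme of bases $(e_1,\dots,e_r)$ of $E$ with $\varphi(F^{t*}e_i)=e_i$ for all $i$. Locally on $X$, if $\varphi$ has matrix $A$, then $Y$ is defined in $X\times\GL_r$ by the equation $A\,g^{(q^t)}=g$, where the exponent is applied to each entry. Thus $h$ is locally a pullback of Lang's map $g\mapsto g\,(g^{(q^t)})^{-1}$, which is a $\GL_r(\F_{q^t})$-torsor over $\GL_r$ \cite{Lan56}. So $h$ is a finite \'etale cover, and $h^*E$ has a tautological global basis.

Whenever $E_n\simeq E$, we have $(h^*E)_n\simeq h^*(E_n)\simeq h^*E$. The two sides of the inclusion
\[
H^0(Y,(h^*E)_n)\subset H^0(Y,h^*E)
\]
are then finite sets of the same size, so they are equal. By Lemma~\ref{per} this happens for arbitrarily large $n$. Hence every global section of $h^*E$ is killed by every differential operator $D$ with $D(1)=0$. The global basis therefore defines an isomorphism of $\sD_Y$-modules $\sO_Y^{\oplus r}\simeq h^*E$.
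\end{proof}

\section{Complex connections with property $\fD$}\label{sec:0}

\begin{para}\label{model}
We return to a smooth, connected, projective $X/\C$, which we may take of positive dimension. Degrees are computed with a fixed ample line bundle. Let $M=(E,\nabla)$ satisfy $\fD$. Choose a model $(X_R,M_R)$, with $X_R$ smooth and projective over $R$ with geometrically connected fibres, to which the polarization extends. For a closed point $s\in\Spec R$, let $\bar s$ be the geometric point given by an algebraic closure of the finite field $k(s)$.

We may enlarge $R$ to a finitely generated subring $R'\subset\C$ at will. Closed points of $\Spec R'$ map to closed points of $\Spec R$ and have the same geometric fibres. By Chevalley's theorem, the image of a non-empty open subset of $\Spec R'$ contains a non-empty open subset of $\Spec R$. In particular, the closed points lying over a dense set of closed points are dense.

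After inverting an element of $R$, Theorem~\ref{C} gives for every closed $s$ a connected finite \'etale Galois cover
\[
h_s:Y_s\to X_{\bar s}
\]
which trivializes the $\sD$-module $M_{\bar s}$, and hence its connection.

Duals, tensor products, symmetric powers and \'etale pullbacks of $\sO$-coherent $\sD$-modules are $\sD$-modules. So condition $\fD$ is preserved by the first three operations, and by pullback to a finite \'etale cover.
\end{para}

\begin{prop}\label{hor}
Let $(E,\nabla)$ satisfy $\fD$.
\begin{enumerate}
\item Every global section of $E$ is horizontal.
\item Every subbundle $E'\subset E$ with $\deg E'\ge0$ is preserved by $\nabla$.
\end{enumerate}
\end{prop}

\begin{proof}
Enlarge $R$ so that the given section $e$, or the subbundle $E'$, extends to $X_R$. We must show that $\nabla e$, or the $\sO$-linear map $E'\to(E/E')\otimes\Omega^1$ induced by $\nabla$, is zero. Each is a section of a vector bundle on $X_R$, which is reduced and of finite type over $\Z$. So it suffices to prove the vanishing on each $Y_s$. There the connection is trivial and all global functions are constant. This proves (1).

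For (2), the subbundle $h_s^*E'$ of a trivial bundle defines a map from $Y_s$ to a Grassmannian. The Pl\"ucker coordinates of this map are sections of $(\det h_s^*E')^{-1}$, which has degree $\le0$ for the pulled back polarization. A non-zero section of this line bundle therefore vanishes nowhere, and the ratios of the coordinates are constant. So the map is constant, and $h_s^*E'$ is spanned by horizontal sections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $M_1,M_2$ satisfy $\fD$. By Proposition~\ref{hor}(1) for $M_1^\vee\otimes M_2$, every map of the underlying bundles is horizontal. This is the full faithfulness.

In characteristic $0$, a Nori finite bundle $E$ acquires a global basis on a connected finite \'etale cover $h:X'\to X$ \cite{Nor76}. This basis is horizontal by Proposition~\ref{hor}(1) for $h^*M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Fix a polarization of the variation. Let $\Fil^a\subset E$ be the Hodge filtration, which is algebraic by GAGA, and let $\theta_a:\gr^a\to\gr^{a-1}\otimes\Omega^1_X$ be induced by $\nabla$. By Griffiths' formula \cite[Thm.~5.2]{Gri70}, the curvature of the Hodge metric on $\gr^a$, evaluated on $(\xi,\bar\xi)$ for a tangent vector $\xi$ of type $(1,0)$, is
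\[
\theta_a(\xi)^*\theta_a(\xi)-\theta_{a+1}(\xi)\theta_{a+1}(\xi)^* .
\]
Take traces and sum over the indices $\ge a$. The sum telescopes, and shows that $\det\Fil^a$ has curvature $\|\theta_a(\xi)\|^2\ge0$. Thus $\deg\Fil^a\ge0$, and $\Fil^a$ is flat by Proposition~\ref{hor}(2).

We conclude as in \cite[Prop.~4.2.1.3]{Kat72}. The real structure and the polarization are flat, so the Hodge decomposition and the Hodge metric are flat too. The monodromy group thus preserves both a lattice and a positive definite hermitian form, and is finite.
\end{proof}

\section{Complex connections with property $\fD$ and groups of order prime to $p$}\label{sec:Dp}

\begin{para}\label{groups}
Let $M$ and $R$ be as in \S\ref{model}, with $M$ of rank $r\ge1$. Enlarging $R$, choose $x\in X_R(R)$ such that $V_R=x^*E_R$ is free, and put $V=V_R\otimes_R\C$.

We first make the group $G_s$ explicit. Let $\Delta_s$ be the Galois group of $h_s$. It acts on $H^0(Y_s,h_s^*E)$, which we identify with $V_{\bar s}$ by evaluating at a point above $x$. Let $G_{\bar s}\subset\GL(V_{\bar s})$ be its image. By Galois descent, the $\sD$-modules on $X_{\bar s}$ which become trivial on $Y_s$ form the tensor category of representations of $\Delta_s$. Hence $G_{\bar s}$ is the Tannaka group of $M_{\bar s}$. As Tannaka groups commute with algebraic extension of the base field, $G_s$ is finite \'etale with group of geometric points $G_{\bar s}$.

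Any connected Galois cover trivializing the bundle $E_{\bar s}$ yields the same image, as one sees on a cover dominating both. So $G_{\bar s}$ depends only on $E_{\bar s}$, and the hypothesis of Theorem~\ref{D} survives enlargement of $R$. Descent also shows that every $G_{\bar s}$-invariant element of $\Sym^m(\End V_{\bar s})$ is the value at $x$ of a global section of $\Sym^m(E_{\bar s}^\vee\otimes E_{\bar s})$.
\end{para}

\begin{para}\label{inputs}
We quote two theorems.

(a) There is an integer $J=J(r)$ such that every finite subgroup of $\GL_r(\C)$ has an abelian subgroup of index at most $J$ \cite{Jor78}. The same bound holds for finite subgroups of $\GL_r(\overline{\F}_p)$ of order prime to $p$, since these lift to characteristic $0$ \cite[\S15.5]{Ser77}.

(b) An integrable connection of rank one on a smooth, connected, projective complex variety has finite monodromy if it satisfies $\fP$. See \cite[\S8]{CC85}, \cite[Thm.~2.9]{Bos01} and \cite[Cor.~4.3.2, Cor.~7.1.3]{And04}.
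\end{para}

\begin{proof}[Proof of Theorem~\ref{D}]
Put $m=J!$ and $T=\Sym^m(E_R^\vee\otimes E_R)$. After inverting an element of $R$, the module $H^0(X_R,T)$ is free and its formation commutes with base change. Let $Z$ be the $R$-scheme of tuples $(a_1,\dots,a_m,\tau)$, where the $a_i\in\End V_R$ have $r$ distinct non-zero eigenvalues, $\tau\in H^0(X_R,T)$, and
\[
\tau(x)=a_1\cdots a_m\quad\text{in }\Sym^m(\End V_R).
\]
The product is that of the symmetric algebra. The scheme $Z$ is locally closed in an affine space over $R$.

Suppose that $G_{\bar s}$ has order prime to the characteristic. By \S\ref{inputs}(a) it has an abelian subgroup of index at most $J$. This subgroup is diagonalizable, so it commutes with some $a\in\End V_{\bar s}$ having $r$ distinct non-zero eigenvalues. The number $c$ of conjugates of $a$ under $G_{\bar s}$ is at most $J$, and so divides $m$. The product of these conjugates, each taken $m/c$ times, is an invariant element of $\Sym^m(\End V_{\bar s})$. By \S\ref{groups}, the fibre $Z_{\bar s}$ is non-empty.

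The image of $Z$ in $\Spec R$ is thus dense. Being constructible, it contains the generic point. So $Z\otimes_R\C$ has a complex point $(a_1,\dots,a_m,\tau)$. By Proposition~\ref{hor}(1), $\tau$ is horizontal. Hence $\Gamma=\pi_1(X(\C),x)$ fixes $a_1\cdots a_m$. By unique factorization in $\Sym(\End V)$, conjugation by $\Gamma$ permutes the $a_i$ up to scalars. It follows that $\Gamma$ permutes the finitely many lines in $V$ which are eigenlines of some $a_i$. A subgroup of finite index therefore acts diagonally in an eigenbasis of $a_1$.

On the corresponding finite \'etale cover of $X$, the connection $M$ is a direct sum of connections of rank one, by GAGA. This sum satisfies $\fD$, hence $\fP$, and so each summand satisfies $\fP$. By \S\ref{inputs}(b), $M$ has finite monodromy.
\end{proof}

\begin{remark}
The supplement in \cite[Thm.~4.4]{EK18}, that $G_{\bar s}$ is the monodromy group $G$ of $M$ for all closed $s$ in a dense open set, also follows from \S\ref{groups}. Let $h:X'\to X$ be the connected $G$-cover trivializing $M$, so that $h^*E\simeq\sO_{X'}\otimes V$ equivariantly. Spread this out over $R$. Over a dense open set, $X'_{\bar s}$ is connected and $G$ acts faithfully on $V_{\bar s}$. Computing $G_{\bar s}$ with this cover gives $G_{\bar s}=G$.

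Theorems~\ref{A} and~\ref{D} hold over any field of characteristic $0$. The data descend to a finitely generated subfield, which embeds in $\C$, and neither horizontality nor isotriviality is affected by extending the base field.
\end{remark}

\begin{thebibliography}{And04}

\bibitem[And04]{And04} Y.~Andr\'e, \emph{Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork}, in Geometric aspects of Dwork theory, de Gruyter, 2004, 55--112.

\bibitem[Bos01]{Bos01} J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001), 161--221.

\bibitem[BK08]{BK08} H.~Brenner, A.~Kaid, \emph{On deep Frobenius descent and flat bundles}, Math. Res. Lett. 15 (2008), 1101--1115.

\bibitem[CC85]{CC85} D.~V.~Chudnovsky, G.~V.~Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math. 1135, Springer, 1985, 52--100.

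\bibitem[EK18]{EK18} H.~Esnault, M.~Kisin, \emph{$D$-modules and finite monodromy}, Selecta Math. 24 (2018), 145--155; arXiv:1608.06742.

\bibitem[EL13]{EL13} H.~Esnault, A.~Langer, \emph{On a positive equicharacteristic variant of the $p$-curvature conjecture}, Doc. Math. 18 (2013), 23--50.

\bibitem[EM10]{EM10} H.~Esnault, V.~Mehta, \emph{Simply connected projective manifolds in characteristic $p>0$ have no nontrivial stratified bundles}, Invent. Math. 181 (2010), 449--465.

\bibitem[Gie75]{Gie75} D.~Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 1--31.

\bibitem[Gri70]{Gri70} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem[Jor78]{Jor78} C.~Jordan, \emph{M\'emoire sur les \'equations diff\'erentielles lin\'eaires \`a int\'egrale alg\'ebrique}, J. reine angew. Math. 84 (1878), 89--215.

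\bibitem[Kat70]{Kat70} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[Kat72]{Kat72} N.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972), 1--118.

\bibitem[Kee08]{Kee08} D.~Keeler, \emph{Fujita's conjecture and Frobenius amplitude}, Amer. J. Math. 130 (2008), 1327--1336; arXiv:math/0606406.

\bibitem[Lan56]{Lan56} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. 78 (1956), 555--563.

\bibitem[LS77]{LS77} H.~Lange, U.~Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. 156 (1977), 73--83.

\bibitem[Lan04]{Lan04} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem[LZ25]{LZ25} A.~Langer, L.~Zhang, \emph{$F$-divided bundles on normal $F$-finite schemes}, arXiv:2510.10582.

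\bibitem[Nor76]{Nor76} M.~Nori, \emph{On the representations of the fundamental group}, Compositio Math. 33 (1976), 29--41.

\bibitem[Ser55]{Ser55} J.-P.~Serre, \emph{Faisceaux alg\'ebriques coh\'erents}, Ann. of Math. 61 (1955), 197--278.

\bibitem[Ser77]{Ser77} J.-P.~Serre, \emph{Linear representations of finite groups}, Graduate Texts in Math. 42, Springer, 1977.

\bibitem[Smi97]{Smi97} K.~E.~Smith, \emph{Fujita's freeness conjecture in terms of local cohomology}, J. Algebraic Geom. 6 (1997), 417--429.

\bibitem[Yi25]{Yi25} X.~Yi, \emph{A note on cohomological boundedness for $F$-divided sheaves and $\sD$-modules}, arXiv:2506.23526.

\end{thebibliography}

\end{document}
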